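\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sgn}
\newcommand{\HT}{\mathbf{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}

\title{A Short Construction of Highest Cusped Waves\\ for the Burgers-Hilbert Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Dahne and G\'omez-Serrano that
  the Burgers-Hilbert equation \(f_t + ff_x = \HT[f]\) has a periodic
  highest wave with a cusp of the form \(\frac1\pi|x|\log|x|\), and we
  improve the remainder to its sharp order. The proof uses Schauder's
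  fixed point theorem and elementary estimates. It needs neither
  computer assistance nor bifurcation theory.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

On the circle \(\T = \mathbb{R}/2\pi\mathbb{Z}\), the Burgers-Hilbert
equation reads
\begin{equation}
  \label{eq:BH}
  f_t + ff_x = \HT[f],
\end{equation}
where \(\HT\) denotes the periodic Hilbert transform,
\begin{equation*}
  \HT[f](x) = \frac{1}{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}
  \cot\left(\frac{x-y}{2}\right)f(y)\,dy,\qquad
  \widehat{\HT[f]}(k) = -i\sign(k)\widehat f(k).
\end{equation*}
It goes back to work of Marsden and Weinstein on vortex patches
\cite{MW}, and Biello and Hunter studied it as a model for vorticity
fronts \cite{BH}. Small solutions have an enhanced lifespan \cite{HI}
and weak solutions exist globally \cite{BN}, while regular solutions can
break down in finite time \cite{CCG,Yang}. The equation is the member
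\(\alpha=-1\) of the fractional KdV family
\(f_t + ff_x = |D|^\alpha f_x\).

Our subject is traveling waves \(f(x,t) = \varphi(x-ct)\), whose
profiles satisfy
\begin{equation}
  \label{eq:wave}
  -c\varphi' + \varphi\varphi' = \HT[\varphi].
\end{equation}
Smooth waves bifurcate from the constants \cite{Hunter,CCZ}, and a
linearly unstable smooth wave was recently found in \cite{CGP}. A wave is
called highest if its maximum equals \(c\), the level at which
\eqref{eq:wave} degenerates. Dahne and G\'omez-Serrano
\cite[Theorem 1.1]{DGS} proved that there is a \(2\pi\)-periodic wave
with
\begin{equation}
  \label{eq:DGS}
  \varphi(x) = c + \frac1\pi|x|\log|x| + \OO\left(|x|\sqrt{\log(1/|x|)}\right)
  \quad\text{as } x\to0.
\end{equation}
We prove the following statement, which contains theirs.

\begin{theorem}
  \label{thm:main}
  For every \(c\in\mathbb{R}\), equation \eqref{eq:wave} has an even,
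  continuous, \(2\pi\)-periodic solution \(\varphi\), nonincreasing on
  \([0,\pi]\), such that
  \begin{equation*}
    \varphi(x) = c + \frac1\pi|x|\log|x| + \OO\big(|x|\log\log(1/|x|)\big)
    \quad\text{as } x\to0.
  \end{equation*}
  The equation holds in the sense of distributions on \(\T\), with
  \(\varphi\varphi'\) read as \((\varphi^2/2)'\). On \((0,2\pi)\) the
  function \(\varphi\) is smooth, satisfies \(\varphi<c\), and solves the
  equation pointwise.
\end{theorem}

\begin{remark}
  Dahne and G\'omez-Serrano did not expect the remainder in
  \eqref{eq:DGS} to be sharp. The one in Theorem \ref{thm:main} is sharp:
  Appendix \ref{sec:second-term} shows that the next term is
  \(-\frac{1}{2\pi}|x|\log\log(1/|x|)\).
\end{remark}

The classical example of a highest wave is the extreme Stokes wave
\cite{AFT}. For nonlocal model equations there are two established
approaches. The first follows a global bifurcation branch and extracts a
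singular limit. Ehrnstr\"om and Wahl\'en did this for the Whitham equation
\cite{EW}, and related equations are treated in \cite{EJC,BD,Orke,HX}. In
particular, Hildrum and Xue \cite{HX} state that their method adapts to
\(\alpha=-1\) and gives a wave with \(c-\varphi(x)\) comparable to
\(|x|\log(1/|x|)\). Ehrnstr\"om, M{\ae}hlen and Varholm \cite{EMV} found
the exact leading constant at the crest for a class of kernels that
includes logarithmic ones; see also \cite{Lien} for power singularities.
In the logarithmic case their main theorem has a remainder
\(o(|x|\log(1/|x|))\), which is weaker than \eqref{eq:DGS}. The second
approach runs a contraction argument around an accurate approximate
solution and verifies the constants by interval arithmetic
\cite{EGV,DGS,Dahne}. For \eqref{eq:DGS} the approximation involves
almost two thousand Clausen functions. We know of no earlier proof of
\eqref{eq:DGS} without a computer.

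We start from the same equation as \cite{DGS}. For \(u=c-\varphi\) it has
the form \(u^2=2A[u]\), where \(A\) is a compact linear operator that
preserves the cone of even functions vanishing at \(0\) and nondecreasing
on \([0,\pi]\). We solve \(u=\sqrt{2A[u]}\) directly in this cone. Since
the square root is sublinear, large balls are invariant and Schauder's
theorem applies. To avoid the solution \(u=0\) we add a forcing term,
which turns out to vanish at every fixed point. For the asymptotics, we
use monotonicity to show that \(u(x)/x\) stays within a bounded distance
of
\begin{equation*}
  N(x) = \left(\frac2\pi\int_x^\pi\frac{u(y)}{y^2}\,dy\right)^{1/2}.
\end{equation*}
Differentiating \(N\) then shows that it grows at rate \(1/\pi\) in the
variable \(\log(1/x)\).

Several of the ingredients are known. The positivity of the kernel on odd
functions, which makes the cone invariant, is used in
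\cite{EW,HX} and in \cite[Lemma 2.1]{DGS}. Forcing by a positive
eigenfunction and then testing against it is a standard device for
operators on cones \cite{Kras}. Cone methods were applied to water waves
and model equations in \cite{KN,BBB}, and Schauder's theorem has been
used to find profiles for other equations with a Hilbert transform, for
example in \cite{HQS}. Splitting the second difference of the kernel into
a logarithmic and a regular part, with the region \(y>x\) dominant, is
taken from \cite{EMV}; a similar splitting appears in
\cite[Section 6]{DGS}. Our contribution is to apply the cone argument
directly to the highest wave, and the comparison with \(N\). No result
from these papers is assumed below.

\begin{remark}
  Beyond their theorem, Dahne and G\'omez-Serrano obtain numerical
  enclosures for their wave, such as for the speed of its zero-mean
  version. Our argument does not give these. It also does not give
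  uniqueness, so we do not claim that the two waves coincide.
\end{remark}

Section \ref{sec:reduction} sets up the fixed point problem and Section
\ref{sec:construction} solves it. Section \ref{sec:analysis} determines
the behaviour of the solution at the crest, and Section \ref{sec:proof}
completes the proof of Theorem \ref{thm:main}. Appendix
\ref{sec:second-term}, which the theorem does not depend on, computes the
next term of the expansion.

\section{Reduction to a fixed point problem}
\label{sec:reduction}

With \(\varphi=c-u\), equation \eqref{eq:wave} becomes
\((u^2/2)'=-\HT[u]\). To integrate it, let
\begin{equation*}
  K(z) = -\frac1\pi\log\left|2\sin\frac z2\right|
  = \frac1\pi\sum_{n=1}^\infty\frac{\cos nz}{n},\qquad
  A[f](x) = \int_{-\pi}^{\pi}\big(K(x-y)-K(y)\big)f(y)\,dy.
\end{equation*}
The kernel \(K\) is even and integrable on \(\T\), and
\(A[f]=K*f-(K*f)(0)\). Convolution with \(K\) annihilates constants and
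multiplies \(e^{ikx}\) by \(1/|k|\) for \(k\ne0\). Hence
\(A[f]'=-\HT[f]\) for \(f\in L^2(\T)\), and it suffices to solve
\begin{equation}
  \label{eq:main}
  u^2 = 2A[u].
\end{equation}
We write \(\|\cdot\|\) for the supremum norm on \(C(\T)\) and work in the
closed convex cone
\begin{equation*}
  X = \{f\in C(\T) : f \text{ is even},\ f(0)=0,\
  f \text{ is nondecreasing on } [0,\pi]\}.
\end{equation*}
Every \(f\in X\) satisfies \(0\le f\le f(\pi)=\|f\|\).

\begin{lemma}
  \label{lemma:A}
  The operator \(A\) has the following properties.
  \begin{enumerate}
  \item It is compact on \(C(\T)\), and \(\|A[f]\|\le2\|K\|_{L^1}\|f\|\).
  \item It maps \(X\) into \(X\).
  \item For \(f\in C(\T)\) we have
    \(\int_{-\pi}^\pi A[f]\cos x\,dx=\int_{-\pi}^\pi f\cos x\,dx\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  The norm bound is immediate. Moreover
  \begin{equation*}
    |A[f](x+h)-A[f](x)|\le\|K(\cdot+h)-K\|_{L^1}\|f\|,
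  \end{equation*}
  so compactness follows from the continuity of translations in \(L^1\)
  and the Arzel\`a--Ascoli theorem.

  Every element of \(X\) is a uniform limit of piecewise linear elements
  of \(X\), so for the second property we may take \(f\) piecewise
  linear. The function \(A[f]\) is even and vanishes at \(0\). Since
  \(f'\) is odd,
  \begin{equation*}
    A[f]'(x) = (K*f')(x) = \frac1\pi\int_0^\pi
    \log\left|\frac{\sin((x+y)/2)}{\sin((x-y)/2)}\right|f'(y)\,dy.
  \end{equation*}
  This is nonnegative for \(x\in[0,\pi]\), because \(f'(y)\ge0\) and
  \(\sin^2\frac{x+y}2-\sin^2\frac{x-y}2=\sin x\sin y\ge0\).

  The third property holds because \(K\) is even, \(K*\cos=\cos\), and
  \(\cos\) has mean zero.
\end{proof}

With \(s_+=\max(s,0)\), define
\begin{equation}
  \label{eq:G}
  G[u](x) = \sqrt{2A[u](x) + (1-u(\pi))_+\,(1-\cos x)},\qquad u\in X.
\end{equation}
Both terms under the root belong to \(X\), so \(G\) maps \(X\) into
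\(X\). The second term is the forcing, which is active only when
\(\|u\|<1\).

\begin{lemma}
  \label{lemma:forcing}
  If \(u\in X\) and \(G[u]=u\), then \(u(\pi)\ge1\). Consequently \(u\) is
  a nonzero solution of \eqref{eq:main}.
\end{lemma}
\begin{proof}
  Suppose that \(\theta=1-u(\pi)>0\), and put \(h=2u-u^2\). Multiply
  \(u^2=2A[u]+\theta(1-\cos x)\) by \(\cos x\) and integrate. By Lemma
  \ref{lemma:A},
  \begin{equation*}
    \pi\theta = \int_{-\pi}^\pi h(x)\cos x\,dx
    = 2\int_0^\pi\big(h(x)-h(\pi/2)\big)\cos x\,dx.
  \end{equation*}
  As \(0\le u<1\), the function \(h\) is nondecreasing on \([0,\pi]\). The
  last integrand is therefore nonpositive, which contradicts
  \(\theta>0\).
\end{proof}

\section{Construction of the solution}
\label{sec:construction}

We use Schauder's theorem in the following form
\cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex
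subset of a Banach space into itself has a fixed point if its image is
relatively compact.

\begin{proposition}
  \label{prop:existence}
  Equation \eqref{eq:main} has a nonzero solution \(u\in X\).
\end{proposition}
\begin{proof}
  Let \(r=4\|K\|_{L^1}+2\) and \(X_r=\{u\in X:\|u\|\le r\}\). For
  \(u\in X_r\),
  \begin{equation*}
    \|G[u]\|^2\le4\|K\|_{L^1}r+2\le r^2,
  \end{equation*}
  so \(G(X_r)\subseteq X_r\). By Lemma \ref{lemma:A}, the expression under
  the root in \eqref{eq:G} depends continuously on \(u\in X_r\) and stays
  in a compact subset of \(X\). The square root is continuous on \(X\),
  since \(\|\sqrt{f_1}-\sqrt{f_2}\|\le\|f_1-f_2\|^{1/2}\). Thus \(G\) is
  continuous on \(X_r\) with relatively compact image. It has a fixed
  point, and Lemma \ref{lemma:forcing} applies.
\end{proof}

\section{Analysis of the solution at the crest}
\label{sec:analysis}

In this section \(u\in X\) is any nonzero solution of \eqref{eq:main}.
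The letter \(C\) denotes positive constants that may depend on \(u\) and
change from line to line, but never depend on \(x\). For \(0<x\le\pi\)
set
\begin{equation*}
  g(x) = \frac{u(x)}{x},\qquad
  N(x) = \left(\frac2\pi\int_x^\pi\frac{u(y)}{y^2}\,dy\right)^{1/2}.
\end{equation*}
The function \(N\) is nonincreasing, and \(N(1)>0\) because \(u\) is
continuous and \(u(\pi)>0\). We also need
\begin{equation*}
  \rho(t) = -\log|1-t^{-2}| - t^{-2}\mathbf{1}_{\{t>1\}},\qquad t>0.
\end{equation*}
This function has logarithmic singularities at \(0\) and \(1\), is
positive on \((1,\infty)\), and is \(\OO(t^{-4})\) at infinity. In
particular \((1+t)\rho(t)\) is integrable on \((0,\infty)\).

\begin{lemma}
  \label{lemma:identity}
  For \(0<x\le1\),
  \begin{equation}
    \label{eq:identity}
    g(x)^2-N(x)^2 = \frac2\pi\int_0^{\pi/x}\rho(t)\frac{u(xt)}{x}\,dt + E(x),
    \qquad 0\le E(x)\le C.
  \end{equation}
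\end{lemma}
\begin{proof}
  Since \(u\) and \(K\) are even, \eqref{eq:main} says that
  \begin{equation*}
    u(x)^2 = 2\int_0^\pi\big(K(y+x)+K(y-x)-2K(y)\big)u(y)\,dy.
  \end{equation*}
  Write \(\pi K(z)=-\log|z|+R(z)\), where
  \(R(z)=-\log\frac{\sin(z/2)}{z/2}\). On \((-2\pi,2\pi)\) the function
  \(R\) is smooth, and it is convex because
  \(R''(z)=\frac{1}{4\sin^2(z/2)}-\frac1{z^2}\ge0\). Hence
  \begin{equation*}
    0\le R(y+x)+R(y-x)-2R(y)\le Cx^2
    \quad\text{for } 0<x\le1,\ 0\le y\le\pi,
  \end{equation*}
  so \(R\) contributes a term \(x^2E(x)\) with \(0\le E\le C\). The second
  difference of \(-\log|z|\) equals
  \begin{equation*}
    -\log\left|1-\frac{x^2}{y^2}\right|
    = \frac{x^2}{y^2}\mathbf{1}_{\{y>x\}} + \rho(y/x).
  \end{equation*}
  The first term contributes \(x^2N(x)^2\). In the second we substitute
  \(y=xt\). Dividing by \(x^2\) gives \eqref{eq:identity}.
\end{proof}

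\begin{lemma}
  \label{lemma:comparison}
  On \((0,1]\) we have \(g\ge1/C\) and \(|g-N|\le C\).
\end{lemma}
\begin{proof}
  Let \(m(x)=\max_{[x,\pi]}g\). In \eqref{eq:identity} we use
  \begin{equation*}
    0\le\frac{u(xt)}{x}\le g(x)\quad\text{for } 0<t<1,\qquad
    0\le\frac{u(xt)}{x}\le t\,m(x)\quad\text{for } 1<t\le\pi/x.
  \end{equation*}
  The first bound is the monotonicity of \(u\), and the second is the
  definition of \(m\).

  Since \(E\ge0\) and \(\rho>0\) on \((1,\infty)\), only the range \(t<1\)
  can contribute negatively. Therefore
  \begin{equation*}
    N^2\le g^2+Cg\quad\text{on } (0,1].
  \end{equation*}
  This gives \(N\le g+C\). As \(N\ge N(1)>0\) on \((0,1]\), it also gives
  a positive lower bound for \(g\) there.

  In the other direction, \(g\le m\) and \(E\le C\le Cm/g(\pi)\), so
  \eqref{eq:identity} yields
  \begin{equation}
    \label{eq:upper}
    g^2\le N^2+Cm
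  \end{equation}
  on \((0,1]\). After enlarging \(C\) this holds on all of \((0,\pi]\),
  because \(g^2\le\|u\|\,m\) on \([1,\pi]\). Given \(x\), apply
  \eqref{eq:upper} at a point \(y\in[x,\pi]\) where \(g(y)=m(x)\). Since
  \(N\) and \(m\) are nonincreasing, we obtain
  \(m(x)^2\le N(x)^2+Cm(x)\). Hence \(g\le m\le N+C\).
\end{proof}

\begin{proposition}
  \label{prop:asymptotics}
  As \(x\to0^+\),
  \begin{equation*}
    u(x) = \frac1\pi x\log(1/x) + \OO\big(x\log\log(1/x)\big).
  \end{equation*}
\end{proposition}
\begin{proof}
  Regard \(g\) and \(N\) as functions of \(L=\log(1/x)\ge0\). By the
  definition of \(N\) we have \(\frac{d}{dL}N^2=\frac2\pi g\), that is,
  \begin{equation}
    \label{eq:ode}
    \frac{dN}{dL} = \frac{g}{\pi N} = \frac1\pi+\frac{g-N}{\pi N}.
  \end{equation}
  The two bounds of Lemma \ref{lemma:comparison} imply \(N\le Cg\). So
  \(dN/dL\ge1/C\), and since \(N\) is positive at \(L=0\) we get
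  \(N\ge(1+L)/C\). Inserting this and \(|g-N|\le C\) in \eqref{eq:ode}
  gives
  \begin{equation*}
    \left|\frac{dN}{dL}-\frac1\pi\right|\le\frac{C}{1+L}.
  \end{equation*}
  Integrating, \(N=L/\pi+\OO(\log L)\) as \(L\to\infty\). The same
  expansion holds for \(g=N+\OO(1)\).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Take \(u\) from Proposition \ref{prop:existence} and let
  \(\varphi=c-u\). This function is even, continuous, \(2\pi\)-periodic
  and nonincreasing on \([0,\pi]\). Differentiating \eqref{eq:main} gives
  \((u^2/2)'=-\HT[u]\), which is \eqref{eq:wave} in the sense of
  distributions. The expansion at \(x=0\) follows from Proposition
  \ref{prop:asymptotics} and evenness. Lemma \ref{lemma:comparison},
  monotonicity and evenness give \(u>0\), that is \(\varphi<c\), on
  \((0,2\pi)\).

  It remains to check smoothness. Suppose that
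  \(u\in H^k_{\mathrm{loc}}(0,2\pi)\) for an integer \(k\ge0\), as is the
  case for \(k=0\). Then \(\HT[u]\in H^k_{\mathrm{loc}}(0,2\pi)\), because
  \(\HT\) is bounded on \(H^k(\T)\) and its kernel is smooth off the
  diagonal. The equation gives \(u^2\in H^{k+1}_{\mathrm{loc}}(0,2\pi)\).
  Since \(u\) is continuous and positive on \((0,2\pi)\), also
  \(u\in H^{k+1}_{\mathrm{loc}}(0,2\pi)\). By induction \(u\) is smooth on
  \((0,2\pi)\), and so \eqref{eq:wave} holds there pointwise.
\end{proof}

Choosing \(c\) to be the mean of \(u\) gives a wave with zero mean and
positive speed.

\appendix

\section{The next term in the expansion}
\label{sec:second-term}

Inserting Proposition \ref{prop:asymptotics} back into
\eqref{eq:identity} shows that its remainder cannot be improved.

\begin{proposition}
  Let \(u\in X\) be a nonzero solution of \eqref{eq:main} and write
  \(L=\log(1/x)\). There is \(\kappa\in\mathbb{R}\) such that
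  \begin{equation*}
    \frac{u(x)}{x} = \frac L\pi+\frac{\log L}{2\pi}+\kappa
    +\OO\left(\frac{\log L}{L}\right)\quad\text{as } x\to0^+.
  \end{equation*}
\end{proposition}
\begin{proof}
  By Proposition \ref{prop:asymptotics} and continuity,
  \(|g(y)-\frac1\pi\log(1/y)|\le C\log(2+|\log y|)\) for all
  \(y\in(0,\pi]\). For \(L\ge2\) and \(0<t\le\pi/x\) it follows that
  \begin{equation*}
    \frac{u(xt)}{x} = t\,g(xt) = \frac{tL}{\pi}+\OO\big(t\log L+t|\log t|\big).
  \end{equation*}
  The function \(t(1+|\log t|)\rho(t)\) is integrable, and
  \(\int_{\pi/x}^\infty t\rho(t)\,dt=\OO(x^2)\). Moreover, for \(T>1\),
  \begin{equation*}
    \int_0^Tt\rho(t)\,dt
    = \frac12\Big(T^2\log T^2-(T^2-1)\log(T^2-1)\Big)-\log T
    = -\frac{T^2-1}{2}\log(1-T^{-2}),
  \end{equation*}
  which tends to \(1/2\) as \(T\to\infty\). Thus \eqref{eq:identity} gives
  \(g^2-N^2=L/\pi^2+\OO(\log L)\). Dividing by
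  \(g+N=2L/\pi+\OO(\log L)\) and then using \eqref{eq:ode}, we find
  \begin{equation*}
    g-N = \frac1{2\pi}+\OO\left(\frac{\log L}{L}\right),\qquad
    \frac{dN}{dL} = \frac1\pi+\frac1{2\pi L}+\OO\left(\frac{\log L}{L^2}\right).
  \end{equation*}
  The last error term is integrable at infinity, with tail
  \(\OO(L^{-1}\log L)\). Integrating the second relation and adding the
  first proves the claim.
\end{proof}

\end{document}
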